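\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\T{\mathcal{T}}\def\X{\mathcal{X}}
\def\cZ{\mathcal{Z}}\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}
\def\Mb{\overline{\mathcal{M}}}
\def\bZ{\mathbb{Z}}\def\bQ{\mathbb{Q}}\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}
\def\sD{\mathsf{D}}\def\sF{\mathsf{F}}\def\sM{\mathsf{M}}
\def\sN{\mathsf{N}}\def\sP{\mathsf{P}}\def\sR{\mathsf{R}}
\def\e{\mathbf{e}}\def\tor{\mathrm{tor}}\def\Sat{\mathrm{Sat}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The Class of the $d$-elliptic Locus in Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

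\begin{abstract}
We give a formula, in every genus and degree, for the cohomology class of the $d$-elliptic locus in the matroidal partial compactification of $\A_g$. It computes the class of admissible covers of genus 1 curves on an open substack of $\Mb_g$ containing all irreducible curves. The formula is explicit up to cusp forms, which are absent for $g\le5$. On irreducible curves it gives an explicit tautological class for $g\le11$, and no such formula exists for $g=12$. As an application, we compute the Chow class of the $d$-elliptic locus on all of $\Mb_4$, for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following enumerative problem.

\begin{question}\label{q1}
In a family of stable curves of genus $g$ over a proper base of dimension $g-1$, how many fibers cover a genus 1 curve with degree $d$?
\end{question}

The answer is governed by the class of the map $\pi_{g/1,d}:\mathcal{A}dm_{g/1,d}\to\Mb_g$ sending an admissible cover, with its $2g-2$ branch points ordered, to its stabilized source. Write $\sigma_k=\sigma_k(d)=\sum_{a|d}a^k$. Lian \cite{L1} proved that
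\begin{equation}\label{lian}
[\pi_{2/1,d}]=(2\sigma_3-2d\sigma_1)\delta_0+(4\sigma_3-4\sigma_1)\delta_1,
\end{equation}
and later computed the class in genus 3 \cite{L2}. For $d=2$, the class was computed for $g\le4$ in \cite{FP,SvZ}.

To extend \eqref{lian} to every genus, we work on the matroidal partial compactification $\A_g^+$ of $\A_g$. This smooth stack receives the Torelli map $\Tor:\Mb_g\to\A_g^+$, and $\A_2^+=\Mb_2$. Let $F_{g,d}\in H^{2g-2}(\A_g^+)$ be the class of the closure of the cycle of abelian varieties with a degree $d$ homomorphism from an elliptic curve. Put
\[
\sF_g=\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\ge1}F_{g,d}\,q^d,\qquad
G_k=-\frac{B_k}{2k}+\sum_{d\ge1}\sigma_{k-1}(d)q^d.
\]

The formula has two ingredients, described fully in \S\ref{prelim}. The first is the operator $\sD:H^k(\A_{g-1}^+)\to H^{k+2}(\A_g^+)$ that pulls a class back to the boundary and pushes it forward. The second is a piecewise polynomial class $\sP$. A boundary stratum is indexed by linear forms $v_e$, one for each boundary branch $\ell_e$ containing it. For a basis $B$ among the $v_e$, define $y_{e,B}$ by $\sum_fy_fv_f=\sum_{e\in B}y_{e,B}v_e$. On the cone of this stratum, set
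\begin{equation}\label{defP}
\sP=\Big\langle\sum_B\prod_{e\in B}y_e\,\zeta(y_{e,B})\Big\rangle,\qquad
\zeta(y)=\frac1y-2\sum_{k\ge1}G_{2k}\frac{y^{2k-1}}{(2k-1)!}.
\end{equation}
Here $\langle\ \rangle$ sends $\prod y_e^{2k_e}$ to $\prod(2k_e-1)!!\,(-\ell_e)^{k_e}$ and all other monomials to zero. Let $\sP_k$ be the part of degree $k$, and define the explicit series
\[
\sN_h=\sum_{j=0}^{h-2}\frac{(-G_2)^j}{j!}\,\sD^j\Big(\frac{(-1)^{h-j}}{24}\lambda_{h-j-1}-G_2\sP_{h-j-1}\Big).
\]

Finally, let $\Mb_g^\circ\subset\Mb_g$ be the open substack of curves in which every proper connected subcurve meets its complement in more points than its genus. It contains all irreducible curves. We prove:

\begin{thm}\label{main}
For each $h\ge2$ there is a modular form $\sM_h$ of weight $2h$ for $\mathrm{SL}_2(\bZ)$, with values in $H^{2h-2}(\A_h^+)$ and with the same constant term as $\sN_h$, such that for all $g\ge2$,
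\begin{equation}\label{formula}
\sF_g=G_2\,\sP_{g-1}+\sum_{j=0}^{g-2}\frac{G_2^j}{j!}\,\sD^j\sM_{g-j}.
\end{equation}
On $\Mb_g^\circ$, we have $[\pi_{g/1,d}]=(2g-2)!\,\Tor^*F_{g,d}$.
\end{thm}

Only the cuspidal parts of the $\sM_h$ are left unspecified, and they are determined by the classes of degree $d\le h/6$ and genus at most $h$. For $g\le5$ there are no cusp forms, so \eqref{formula} is a closed formula. For $g=2$ it reads $F_{2,d}=10\sigma_3\lambda_1-d\sigma_1\delta_0$, and removing the contribution $2\sigma_1\delta_1$ of the product locus gives \eqref{lian}. For families of irreducible curves, we obtain an explicit answer to Question \ref{q1} in a larger range.

\begin{cor}\label{eleven}
Let $g\le11$. On the locus of irreducible curves, $[\pi_{g/1,d}]$ is the tautological class given by Theorem \ref{main} when $\sM_h$ is replaced, for each $h\in\{6,8,9,10,11\}$, by the unique modular form of weight $2h$ congruent to $\sN_h$ modulo $q^2$.
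\end{cor}

The bound cannot be raised, since $[\pi_{12/1,2}]$ is non-tautological already on $\mathcal{M}_{12}$ \cite{vZ}.

As an application, we complete the calculation in genus 4. Let $s_k=\sum\ell_e^k$ and $s_{21}=\sum_{e\ne f}\ell_e^2\ell_f$. Let $s_{11}$, $s_{111}$, $s_\theta$ be the sums of $\prod\ell_e$ over unordered pairs, independent triples, and dependent triples, respectively. We use the gluing maps
\begin{gather*}
\xi_h:\Mb_{g-h,1}\times\Mb_{h,1}\to\Mb_g,\\
\xi_{11}:\Mb_{2,2}\times\Mb_{1,1}^2\to\Mb_4,\qquad \eta:\Mb_{1,2}\times\Mb_{2,2}\to\Mb_4,
\end{gather*}
and suppress pullbacks by forgetful maps. Let $p$ be the class of a geometric point of $\Mb_{1,1}$, and let $\delta_{00},\delta_{01}$ be the stack classes of the codimension 2 strata of $\Mb_2$.

\begin{thm}\label{genus4}
We have
\begin{align*}
F_{3,d}={}&21\sigma_5\lambda_2+d\sigma_3\big(-\tfrac52\lambda_1s_1+\tfrac18s_2-\tfrac5{24}s_{11}\big)+\tfrac12d^2\sigma_1s_{11},\\
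F_{4,d}={}&20\sigma_7\lambda_3+d\sigma_5\big(-\tfrac72\lambda_2s_1-\tfrac1{48}s_3+\tfrac7{480}s_{21}+\tfrac{13}{120}s_\theta-\tfrac7{288}s_{111}\big)\\
&+d^2\sigma_3\big(\tfrac12\lambda_1s_{11}-\tfrac1{40}s_{21}-\tfrac3{20}s_\theta+\tfrac18s_{111}\big)-\tfrac16d^3\sigma_1s_{111}.
\end{align*}
Put $H_g=[\pi_{g/1,d}]/(2g-2)!$ and $\widehat F_g=\Tor^*(F_{g,d}-\sigma_1F_{g,1})$. In the rational Chow rings of $\Mb_2,\Mb_3,\Mb_4$, we have $H_2=\widehat F_2$, $H_3=\widehat F_3-\xi_{1*}(H_2\otimes1)$, and
\begin{align*}
H_4=\widehat F_4&-\xi_{1*}(H_3\otimes1)-\xi_{2*}\big((2\psi H_2-3L)\otimes1+H_2\otimes(\psi-\lambda_1)\big)\\
&-\xi_{11*}\big(\tfrac12H_2\otimes1\otimes1+c_d\,1\otimes p\otimes1\big)-\tfrac12(d-1)\sigma_1\,\eta_*(\psi_1\otimes1),
\end{align*}
where $L=\frac1{12}\big((\sigma_3-d\sigma_1)\delta_{00}+(\sigma_3-\sigma_1)\delta_{01}\big)$ and $c_d=\sum_{i=1}^{d-1}\sigma_1(i)\sigma_1(d-i)$.
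\end{thm}

In genus 3, this agrees with the corrected version of \cite[Theorem 1.4]{L2}. The results have two limitations. For $g\ge5$, we do not compute the terms of $[\pi_{g/1,d}]$ supported outside $\Mb_g^\circ$. Also, \eqref{formula} is proved in cohomology. Its pullback to $\Mb_g$ holds in the Chow ring for $g\le7$, where the cycle class map is injective \cite{CL}.

The proof starts from the theorem of Garc\'ia--Greer--Iribar L\'opez that $\sF_g$ is modular on the open stack $\A_g$, and determines the boundary terms with a single test family. After the preliminaries of \S\ref{prelim}, we classify the boundary branches of the $d$-elliptic locus in \S\ref{branches}. In \S\ref{fixed} we identify $\sP$ with the class for a fixed elliptic curve. In \S\ref{test} we intersect $\sF_g$ with $\A_{g-1}^+\times\A_1^+$, and in \S\ref{unique} we show that this family detects every algebraic class of codimension $g-1$ that vanishes on $\A_g$. Theorem \ref{main} and Corollary \ref{eleven} follow in \S\ref{class}, and Theorem \ref{genus4} in \S\ref{application}.

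\section{Preliminaries}\label{prelim}

\subsection{Conventions}

All moduli spaces are stacks over $\mathbb{C}$, and all cohomology has rational coefficients. Results about varieties are applied after passing to level covers. We write $\e(z)=e^{2\pi iz}$, and $\bE$ for the Hodge bundle. On $\A_1^+=\Mb_{1,1}$, we have $p=24\lambda_1=2s_1$.

For a graded-polarizable mixed Hodge structure $H$, let $\Hdg_mH$ be the space of rational $(m,m)$-classes in $\mathrm{gr}^W_{2m}H$. This functor is exact.

We use the following theorem, also proved by Yao \cite{Yao}. Its tautological projection was found by Iribar L\'opez \cite{IL}.

\begin{thm}[{\cite[Theorem A]{GGI}}]\label{open}
For $g\ge2$, the restriction of $\sF_g$ to $\A_g$ is a modular form of weight $2g$ for $\mathrm{SL}_2(\bZ)$, with values in $H^{2g-2}(\A_g)$.
\end{thm}

\subsection{The matroidal compactification}\label{charts}

Our references are \cite{MV,GHT}. A \emph{unimodular system} of rank $h$ is a finite spanning set of non-zero, pairwise non-proportional linear forms $v_e$ on $\bZ^h$, taken up to sign, in which every maximal independent subset is a $\bZ$-basis. It defines the cone $\sigma$ of quadratic forms $Q=\sum\ell_ev_e^2$, $\ell_e\ge0$. The cones with $h\le g$ define $\A_g^+$, a smooth open substack of the perfect cone compactification with normal crossings boundary. The two agree in torus rank at most 3.

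The stratum $\beta_\sigma$ has codimension $c=\dim\sigma\ge h$. We call $\sigma$ \emph{standard} if $c=h$. The stratum is a finite quotient of a torus bundle $\T_\sigma$ over the stack $\X_{g-h}^h$ of tuples $(A,x_1,\dots,x_h)$, with $A\in\A_{g-h}$ and $x_i\in A$. Near a point of $\beta_\sigma$, the period matrix is
\[
\Omega=\begin{pmatrix}T&{}^tx\\x&\Omega_A\end{pmatrix},\qquad T=\sum_et_ev_e^2+T_0,
\]
with $T_0$ in a complement to the span of $\sigma$. Local coordinates are $q_e=\e(t_e)$, $T_0$, $x$, $\Omega_A$.

Let $S$ be the ring of polynomial functions of $Q$. It maps to $H^*(\X^h_{g-h})$ by $Q(w)\mapsto-2\theta(x\cdot w)$, where $x\cdot w=\sum w_ix_i$ and $\theta$ is the polarization. The Chern classes of $\T_\sigma$ are the images of the linear functions $\sigma^\perp$ vanishing on $\sigma$. Thus $S/(\sigma^\perp)=\bQ[\ell_e]$ maps to $H^*(\T_\sigma)$, and $\ell_e$ goes to the Chern class of the corresponding normal line.

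If $\dim A=n$, Cauchy's formula shows that the image of $S\to H^*(A^h)$ is the ring of $\mathrm{Sp}_{2n}$-invariants. The kernel is the sum of the $\mathrm{GL}_h$-constituents of $S$ of highest weight $2\nu$ with $\nu_1>n$. In particular, it vanishes in degrees at most $n$.

\subsection{Piecewise polynomials}

A piecewise polynomial $f$ is a collection of polynomials on the cones, compatible with faces and isomorphisms. Substituting Thom forms of the boundary branches for the $\ell_e$ gives an algebraic class on each $\A_g^+$. Its pullback to $\Mb_g$ is tautological: on a stable graph $\Gamma$, one evaluates $f$ on the form $\sum\ell_e(e^*)^2$ on $H_1(\Gamma)$.

Let $\iota_s:\B_s\to\A_g^+$ parametrize points with an ordered set of $s$ boundary branches, whose forms are independent and have chosen signs. The stack $\B_s$ is smooth, and $\iota_s$ has degree $2^ss!$ onto the closure of the standard stratum. Unimodularity is preserved by restriction to $\ker v_e$, so $(A,x)\mapsto A$ extends to $\nu:\B_1\to\A_{g-1}^+$. We define $\sD=\iota_{1*}\nu^*$. This operator commutes with the $\lambda_i$, and
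\begin{equation}\label{Dpp}
(\sD f)(Q)=2\sum_e\ell_e\,f(Q|_{\ker v_e}).
\end{equation}

\subsection{The series $\sP$}

Fix a unimodular system, an independent subset $I$, and $a\in\bZ^I$. Let $\Lambda_a=\{w:v_e(w)=a_e\text{ for }e\in I\}$, and let $\bar w_e\in[0,r)$ be the residue of $v_e(w)$ modulo $r$. Define $P_{I,a}(r)$ to be the average over $w\in\Lambda_a/r\Lambda_0$ of
\[
\exp\Big(-\frac12\sum_{e\in I}a_e^2\ell_e+\frac12\sum_{e\notin I}\bar w_e(r-\bar w_e)\ell_e\Big).
\]
For graphs, this is Pixton's sum \cite{JPPZ}, and the sum over bases in the next proof is Zagier's spanning tree formula, see \cite{Pi}.

\begin{lem}\label{Plemma}
Each coefficient of $P_{I,a}(r)$ is a polynomial in $r$ for $r\gg0$. If $P_{I,a}$ denotes the value at $r=0$, then
\[
\sP=\sum_I\ \sum_{a\in(\bZ\setminus0)^I}P_{I,a}\prod_{e\in I}\frac{|a_e|q^{|a_e|}}{1-q^{|a_e|}}\,\ell_e.
\]
In particular, \eqref{defP} defines a piecewise polynomial in each degree.
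\end{lem}

\begin{proof}
Let $K(y,r)$ be the average of $\exp(\sum_{e\in I}a_ey_e+\sum_{e\notin I}\bar w_ey_e)$. Cut the real torus containing $\Lambda_a/r\Lambda_0$ along the hyperplanes $v_e\in r\bZ-\epsilon_e$, with $\epsilon_e>0$ small and generic. On each cell the exponent is affine in $w$. By unimodularity, there is one vertex for each basis $B\supset I$. Apply Brion's formula \cite{Br} to each cell, and add the orthants at each vertex. For $r\gg0$, this gives
\[
K(y,r)=\sum_{B\supset I}e^{r\mu_B(y)}\prod_{e\in I}e^{a_ey_{e,B}}\prod_{e\in B\setminus I}\frac{e^{ry_e}-1}{r(e^{y_{e,B}}-1)},
\]
with linear forms $\mu_B$ independent of $r$. Hence the average of any monomial in the $\bar w_e$ is a polynomial in $r$. Since $\langle e^{wy_e}\rangle=e^{-w^2\ell_e/2}$, we get $P_{I,a}=\langle K(y,0)\rangle$.

For $e\in I$, a factor $a_e\ell_e$ may be replaced by $-y_e$ inside the bracket. Using
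\[
\zeta(y)-\frac12=\frac1{e^y-1}-\sum_{a>0}\frac{q^a}{1-q^a}(e^{ay}-e^{-ay}),
\]
the sum in the statement becomes $\langle\sum_B\prod_{e\in B}y_e(\zeta(y_{e,B})-\frac12)\rangle$. The expression inside is a power series, and the argument shows this even when the forms repeat or vanish.

Deleting the constants $\frac12$ adds one term for each non-empty independent set $J$. It is $\prod_{e\in J}(y_e/2)$ times the same series for the system restricted to $\bigcap_{e\in J}\ker v_e$. That series does not involve $y_e$ for $e\in J$, so the bracket kills the term.
\end{proof}

\section{Classification of boundary branches}\label{branches}

Consider the stack of homomorphisms $\phi:E\to A$ with $\phi^\vee\phi=d$. It is finite over $\A_g\times\A_1$. Let $Z_{g,d}$ be its extension, by normalization, to a stack finite over $\A_g^+\times\A_1^+$. By definition, $F_{g,d}$ is the pushforward of $[Z_{g,d}]$. Both maps $Z_{1,d}\to\A_1^+$ have degree $\sigma_1$, so $\sF_1=G_2$.

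Let $\rho$ be the period of $E$. A local branch of $Z_{g,d}$ is given by vectors $b_i,w_i\in\bZ^g$, with $b_1\cdot w_2-b_2\cdot w_1=d$, through the equation
\begin{equation}\label{branch}
\rho(b_1+\Omega w_1)=b_2+\Omega w_2.
\end{equation}
In a chart at $\beta_\sigma$, let $w^\tor\in\bZ^h$ consist of the first $h$ coordinates of $w$.

\begin{lem}\label{types}
A branch through a point of $\beta_\sigma\times\{E\}$ has one of two types.
\begin{enumerate}
\item $E$ is smooth and $w_1^\tor=w_2^\tor=0$. Then \eqref{branch} does not involve $T$, and it defines a branch that is transverse to the boundary and smooth over $\A_1$.
\item $E$ is nodal and $w_1=0$. With $k=b_1$ and $a=w_2^\tor$, we have $k=Qa\in\bZ^h$ for some $Q$ in the interior of $\sigma$, and $k\cdot a=d$. In particular $a\ne0$. The point lies on the locus $x\cdot a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an arc in the branch whose generic point is in the interior. Its monodromy is $(\Omega,\rho)\mapsto(\Omega+Q,\rho+\tau)$, with $Q$ in the interior of $\sigma$, and $\tau>0$ exactly when $E$ is nodal. As $\phi$ is single-valued, $Qw_1=0$ and $Qw_2=\tau(b_1+\Omega w_1)$.

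If $\tau=0$, then $w_1^\tor=w_2^\tor=0$. The vector $u=\rho w_1-w_2$ is non-zero, so $\Omega\mapsto\Omega u$ is a submersion in the variables $x,\Omega_A$. If $\tau>0$, taking imaginary parts gives $w_1=0$, and the last $g-h$ rows of \eqref{branch} say that $x\cdot a=0$.
\end{proof}

In both types, $u$ is holomorphic and nowhere zero. It spans a subbundle $\bE_E\subset\bE$ on $Z_{g,d}$, the pullback of the Hodge bundle of $E$ by $\phi^\vee$. Put $\lambda_E=c_1(\bE_E)$.

\section{The class for a fixed elliptic curve}\label{fixed}

Let $\Phi_{n,d}\in H^{2n}(\A_n^+)$ be the class of the fiber of $Z_{n,d}$ over a general $E$. Equivalently, it is the pushforward of $24\lambda_E$. Put $\Phi_{n,0}=(-1)^n\lambda_n$.

\begin{prop}\label{fixedprop}
We have $\sum_{d\ge0}\Phi_{n,d}\,q^d=\sP_n$.
\end{prop}

Following the method of Oberdieck--Pixton \cite{OP} for curves, we degenerate $E$. The limits are computed by the next lemma. For Jacobians it is Pixton's formula \cite{JPPZ}, and the unit section of a toroidal abelian fibration is treated in \cite{BFIM}. We prove the version needed here.

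\begin{lem}\label{DR}
Let $s\ge1$, $N=n-s$, and $a\in(\bZ\setminus0)^s$. Let $I$ be the set of marked branches on $\B_s\to\A_n^+$. The closure $R_a\subset\B_s$ of $\{x\cdot a=0\}$ has class $[P_{I,a}]_N$, the part of degree $N$. For $s=0$, we have $[P_{\emptyset}]_n=(-1)^n\lambda_n$.
\end{lem}

\begin{proof}
Pass to a cover of level 8. Over the open stratum, let $\Theta$ be a symmetric theta bundle, and let $\cP_{x\cdot a}$ be the degree zero line bundle attached to $x\cdot a$, both rigidified. Put $\cL_r=\Theta^r\otimes\cP_{x\cdot a}$.

\emph{Extension to the boundary.} Take a chart in which the marked forms are the first $s$ coordinates, and regard $\Lambda_a$ as a subset of $\bZ^n$. A basis of sections of $\cL_r$ is
\[
\vartheta_\mu=\sum_{w\in\mu}\e\Big(\frac{{}^tw\Omega w-\sum_{i\le s}a_i^2t_i}{2r}+\sum_{j>s}w_jz_j\Big),\qquad\mu\in\Lambda_a/r\Lambda_0.
\]
Let $V_r$ be the bundle on $\B_s$ with local basis $\vartheta_\mu\prod_{e\notin I}q_e^{\bar w_e(r-\bar w_e)/2r}$. It is defined by orders of vanishing along divisors, so it does not depend on the chart.

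In this basis, the term indexed by $w$ has order $\varphi_r(v_e(w))$ in $q_e$, where $\varphi_r$ is the piecewise linear interpolation of $y^2/2r$ at the multiples of $r$. These are therefore the theta functions of Mumford's construction for the polyhedron $\{(w,m):m_e\ge\varphi_r(v_e(w))\}$. That construction gives a flat projective toroidal family $\pi:\mathcal{Y}\to\B_s$ and an ample extension of $\cL_r$ with $R\pi_*\cL_r=V_r$; see \cite{AN,Al,EGS}.

For $r\gg0$, the normal fan of the polyhedron is independent of $r$, and its vertices are affine functions of $r$. Thus $\mathcal{Y}$ is independent of $r$, and $\cL_r=\cL_0\otimes\Theta^r$ for fixed line bundles on $\mathcal{Y}$. It follows that $\ch(V_r)$ is a polynomial in $r$, with constant term $\ch(R\pi_*\cL_0)$.

\emph{The Chern character.} By the transformation law of theta functions, the $\vartheta_\mu$ define a flat connection on the twist of $V_r$ by a $\bQ$-line bundle of class $\lambda_1/2-\sum a_i^2\ell_i/2r$. The connection is logarithmic, with diagonal residues $\bar w_e(r-\bar w_e)/2r$. Cutting off its poles gives a smooth connection whose curvature form is minus the sum of the residues times Thom forms of the branches. Hence
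\[
e^{\lambda_1/2}\ch(V_r)=\sum_k(-1)^kr^{N-k}[P_{I,a}(r)]_k.
\]
Taking degree $N$ and setting $r=0$, we obtain
\begin{equation}\label{chL0}
[e^{\lambda_1/2}\ch(R\pi_*\cL_0)]_N=(-1)^N[P_{I,a}]_N.
\end{equation}
If $s=0$, then $\cL_0=\mathcal{O}$ and $R^i\pi_*\mathcal{O}=\Lambda^i\bE^\vee$ \cite[VI.1]{FC}, so the left side is $\lambda_n$.

\emph{The support.} Let $s\ge1$. On the open stratum, $R\pi_*\cL_0$ is a line bundle on $R_a$, placed in degree $N$ \cite[\S13]{Mu}. By \eqref{chL0}, it suffices to show that the support meets the boundary in codimension greater than $N$.

Over a point of a deeper stratum $\sigma$, with abelian part $A$, the structure sheaf of the fiber is resolved by those of toric bundles over $A$. The cohomology of $\cL_0$ is therefore built from the groups $H^*(A,\cP_{x\cdot w^\tor})$ with $w\in\Lambda_a$. These vanish unless $x\cdot w^\tor=0$. As $w^\tor\ne0$, this locus has codimension $(c-s)+(n-h)$, which exceeds $N$ unless $\sigma$ is standard.

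If $\sigma$ is standard, the fiber is a $(\bP^1)^{h-s}$-bundle over $A$ with opposite faces glued, and $\cL_0$ is pulled back from $A$ on the normalization. Its cohomology vanishes unless the gluing constants are also trivial. This is a further proper condition, since these constants contain the factors $\e(\sum_{i\le s}a_iT_{ij})$ for $s<j\le h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixedprop}]
Let $E$ tend to the nodal curve. By Lemma \ref{types}, the limit cycle lies in the loci $\{x\cdot a=0\}\subset\beta_\sigma$, of codimension $c+n-h$. Only standard cones can contribute.

For such a cone, of rank $s$, the first $s$ rows of \eqref{branch} exponentiate to $\e(\rho)^{k_i}=q_i^{a_i}u_i$, with $u_i$ units. Exponentiating accounts exactly for the choice of $b_2^\tor$. Since $k=Qa$, the integers $k_i$ and $a_i$ have the same sign. If both vanish, then $u_i=1$ is an additional proper condition. Otherwise, the limit of the solutions as $\e(\rho)\to0$ is $\{x\cdot a=0\}$ with multiplicity $\prod|a_i|$. Therefore
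\[
\Phi_{n,d}=\sum_{s\ge1}\frac1{2^ss!}\sum_{\substack{k\cdot a=d\\k_ia_i>0}}\ \prod_i|a_i|\ \iota_{s*}[R_a].
\]
Lemmas \ref{DR} and \ref{Plemma} finish the proof.
\end{proof}

\section{Intersection with the test family}\label{test}

Let $t:\A_{g-1}^+\times\A_1^+\to\A_g^+$ be the product map. It generalizes the first test family of \cite{L1}.

\begin{prop}\label{testprop}
For $g\ge2$, we have $t^*\sF_g=G_2\,(\sP_{g-1}\otimes1+\sF_{g-1}\otimes p)$.
\end{prop}

\begin{proof}
Locally, $t$ is the embedding $\{y=0\}$, where $y$ is the off-diagonal part of the last column of $\Omega$. Its normal bundle is $N=\bE_{g-1}^\vee\otimes\bE_1^\vee$. Split the vectors of a branch as $\phi=(\phi',\phi'')$, according to $\bZ^g=\bZ^{g-1}\oplus\bZ$. Write $\Psi_d=\Phi_{g-1,d}\otimes1+F_{g-1,d}\otimes p$, where $F_{g-1,0}$ is the constant term of $\sF_{g-1}$. There are three cases.

\emph{$\phi'=0$.} The first $g-1$ rows of \eqref{branch} give $y=0$, so these branches form $\A_{g-1}^+\times Z_{1,d}$. They contribute $\sigma_1(d)c_{g-1}(N)=\sigma_1(d)\Psi_0$.

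\emph{$\phi''=0$.} The first $g-1$ rows are the equations of $Z_{g-1,d}$, and the last row is $y\cdot u=0$. The normal cone is thus the kernel of the surjection $N\to\bE_E^\vee\otimes\bE_1^\vee$ over $Z_{g-1,d}\times\A_1^+$. The contribution is the pushforward of $-\lambda_E\otimes1-1\otimes\lambda_1$, which is $-\Psi_d/24$.

\emph{$\phi',\phi''\ne0$.} Along $y=0$, both \eqref{branch} and the cone split as direct sums. Suppose that the branch has type 2. If one of the two parts of $w_2^\tor$ vanished, so would the same part of $k=Qa$, and then by \eqref{branch} so would that part of $\phi$. So the last factor is nodal, and the first lies on a locus $x\cdot a'=0$ with $a'\neq0$. This has codimension at least $g$ and may be discarded.

Branches of type 1 meet $t$ transversally along $Z_{g-1,d'}\times_{\A_1}Z_{1,d''}$, where $d'+d''=d$ and $d',d''>0$. Restricting this cycle to a general point of $\A_1^+$, and pushing it forward to $\A_{g-1}^+$, we see that its class is $\sigma_1(d'')\Psi_{d'}$.

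Finally, $t^*F_{g,0}=-\Psi_0/24$. Adding the contributions gives $t^*\sF_g=G_2\sum\Psi_dq^d$, and Proposition \ref{fixedprop} applies.
\end{proof}

\begin{lem}\label{leibniz}
We have $t^*\sP_k=\sP_k\otimes1+G_2\sP_{k-1}\otimes p$ and $t^*\sD Y=(\sD\otimes1)t^*Y+Y\otimes p$.
\end{lem}

\begin{proof}
The series \eqref{defP} is multiplicative under direct sums, and it equals $1+G_2p$ on $\A_1^+$. The map $t$ is transverse to $\iota_1$, with fiber product $(\B_1\times\A_1^+)\sqcup\A_{g-1}^+$. The two pieces give the two terms.
\end{proof}

\section{The test family determines the class}\label{unique}

\begin{prop}\label{uniqueprop}
Let $g\ge2$ and $X\in\Hdg_{g-1}H^{2g-2}(\A_g^+)$. If $X$ vanishes on $\A_g$ and $t^*X=0$, then $X=0$.
\end{prop}

The proof uses the Gysin sequences of the stratification, as in \cite{GHT}. The degree is about twice the stable range, so we first need to control the Hodge classes on the strata.

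\subsection{Low degree cohomology of $\A_n$}

Let $V_\mu$ be the local system on $\A_n$ of highest weight $\mu$. The next lemma is close to results of Borel and of Ta\"ibi \cite[Theorem 33]{HT}.

\begin{lem}\label{low}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] For $k\le2n-2$, the map $IH^k(\A_n^\Sat,V_\mu)\to H^k(\A_n,V_\mu)$ is an isomorphism. In particular, the target is pure.
\item[(b)] $H^k(\A_n,V_\mu)=0$ if $\mu\ne0$ and $k<n$, or if $\mu_2>0$ and $k<2n-2$.
\item[(c)] If $\mu\ne0$ and $k+|\mu|\le2n-2$, then $H^k(\A_n,V_\mu)$ has no Hodge classes.
\item[(d)] For $m\le n-2$, the restriction $\Hdg_mH^{2m}(\A_n)\to H^{2m}(\A_{n-1})$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Intersection cohomology equals $L^2$-cohomology \cite{Lo,SS}, and so is a sum of $(\mathfrak g,K)$-cohomology groups of unitary representations \cite{BC}. By \cite{VZ}, these are attached to Levi subgroups $\prod\mathrm{U}(a_i,b_i)\times\mathrm{Sp}_{2(n-j)}$. The weight $\mu$ then has at most $j$ non-zero entries, and the cohomology starts in degree
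\[
jn-\binom j2-\sum a_ib_i\ \ge\ jn-\binom j2-\Big\lfloor\frac{j^2}4\Big\rfloor.
\]
For $2\le j\le n$, this is at least $2n-2$. For $j=1$, every class has holomorphic or antiholomorphic degree at least $n$. For $j=0$, we get the cohomology of the Lagrangian Grassmannian, with basis the square-free monomials in $\lambda_1,\dots,\lambda_n$. The map from $L^2$-cohomology to cohomology respects Hodge types \cite[\S5]{HZ}. Hence (a), in genus $n$ and $n-1$, implies (b), (c), (d).

We prove (a) by induction on $n$. We must show that the cohomology of the intersection complex with supports in the boundary vanishes in degrees at most $2n-1$. Along a stratum of codimension $c$, the costalks vanish in degrees at most $c$. This disposes of $\A_{n-2}$, of codimension $2n-1$, and of the smaller strata.

Along $\A_{n-1}$, the costalks are the groups $H^j(\mathfrak n,V_\mu)$ for $j\ge n$, placed in degree $j+1$, where $\mathfrak n$ is the Heisenberg algebra. By Kostant's theorem, the highest weight for $j=2n-i$ is $(\mu_1+1,\dots,\mu_{i-1}+1,\mu_{i+1},\dots,\mu_n)$. This is non-zero when $j\le2n-2$. Only its cohomology on $\A_{n-1}$ in degrees at most $n-2$ matters, and that vanishes by (b) in genus $n-1$.
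\end{proof}

One group just beyond this range needs a separate argument.

\begin{lem}\label{edge}
We have $\Hdg_nH^{2n-1}(\A_n)=0$.
\end{lem}

\begin{proof}
For $n\le3$ there is no odd cohomology \cite{Ha}, so let $n\ge4$. Choose a smooth compactification $f:\overline\A\to\A_n^\Sat$ that agrees with $\A_n^+$ in torus rank at most 2. Represent a given class by an element of $W_{2n}H^{2n-1}(\A_n)$, and let $\alpha$ be its coboundary in $H^{2n}$ with supports in the boundary. Then $\alpha$ maps to zero in $H^{2n}(\overline\A)$. It also comes from the intersection complex, a direct summand of $Rf_*\bQ$. It suffices to show that $\alpha=0$, since the class then has weight $2n-1$.

Let $W_a\subset\A_a^+$ be the preimage of an intersection of $\binom a2$ general very ample divisors in $\A_a^\Sat$. It is proper of dimension $a$. Its boundary is a non-empty finite union of fibers over points of $\A_{a-1}$.

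\emph{Torus rank 1.} Here $\alpha$ is a class $Y\in H^{2n-2}(\X_{n-1})$, and self-intersection gives $\theta Y=0$. By hard Lefschetz on the fibers, $Y$ lies in $\bigoplus_{k\le n-1}H^k(\A_{n-1},V_{(1^k)})$. By Lemma \ref{low}(b), only $k=0$ survives, so $Y$ is a multiple of $\theta^{n-1}$. Integration over $W_n$ gives $Y=0$.

Thus $\alpha$ lifts to a class of the intersection complex with supports in $\A_{n-2}^\Sat$. By the costalk bounds, the lift is determined by its germ at a point $A\in\A_{n-2}$. This germ is a monodromy-invariant homology class on $f^{-1}(A)$. The fiber has two strata, belonging to the standard cone and to the cone with three rays.

\emph{The standard cone.} This stratum is a finite quotient of a $\mathbb{G}_m$-bundle over $A^2$. On it, the germ is a polynomial of degree $n-2$ in $\ell_1,\ell_2$. For $a+b=n$, the integral over $W_a\times W_b$ is a non-zero multiple of the coefficient of $\ell_1^{a-1}\ell_2^{b-1}$. So the polynomial vanishes.

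\emph{The cone with three rays.} The germ is now the pushforward of a symmetric polynomial $Y(\ell_1,\ell_2,\ell_3)$ of degree $n-3$ from the closed stratum. Put $R=\ell_1\ell_2Y$. Use the coordinates $Q_{11}=\ell_1+\ell_3$, $Q_{22}=\ell_2+\ell_3$, $z=Q_{12}=\ell_3$, and put $\Delta=4\partial_{11}\partial_{22}-\partial_z^2$. By \S\ref{charts}, the kernel of $S\to H^*(A^2)$ is $\ker\Delta$ in degree $n-1$ and $\ker\Delta^2$ in degree $n$.

Pull $\alpha$ back to the $\bP^1$-bundle over $A^2$ that compactifies the standard stratum. The result is zero. It is also the sum of the pushforwards of $R(z)$ and $R(-z)$ from the two boundary sections. Projecting to $A^2$ shows that $\chi=\Delta R$ is odd in $z$. Restricting to the first section gives
\[
0=\Delta^2(zR)=z\Delta\chi-4\partial_z\chi.
\]
If $z^k\chi_k$ were the lowest term of $\chi$, then $k\ge1$, and the right side would have lowest term $-k(k+3)z^{k-1}\chi_k\ne0$. Therefore $R$ is harmonic.

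A harmonic polynomial vanishing on a non-degenerate plane is odd under the reflection in that plane. The reflections in $\ell_1=0$ and $\ell_2=0$ generate an infinite dihedral subgroup of $\mathrm{PGL}_2(\bZ)$. So $R$ vanishes on infinitely many planes, and $R=0$.
\end{proof}

\subsection{Cohomology of the strata}

\begin{lem}\label{strata}
Let $\T_\sigma$ have abelian part of dimension $n$, and let $m\le n$. Then $\Hdg_mH^{2m-1}(\T_\sigma)=0$, and
\[
\bigoplus_i\Hdg_iH^{2i}(\A_n)\otimes\bQ[\ell_e]_{m-i}\longrightarrow\Hdg_mH^{2m}(\T_\sigma)
\]
is injective. If $m<n$, it is bijective.
\end{lem}

\begin{proof}
Apply $\Hdg_m$ to the Leray spectral sequence of $\T_\sigma\to\A_n$. The weight-graded cohomology of a fiber is the homology of the Koszul complex $H^*(A^h)\otimes\Lambda^j\sigma^\perp$. In Koszul degree $j$, the weight exceeds the degree by $j$.

In total degree $2m-1$, only $j=0,1$ can contribute. For $j=0$, we would need a Hodge class on $\A_n$ of weight one more than the pure weight. Lemmas \ref{low}(a) and \ref{edge} exclude this. For $j=1$, non-trivial local systems contribute nothing by Lemma \ref{low}(c). The trivial one does not occur, because the invariant part of the Koszul complex agrees with that of $S$ up to weight $2n$.

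In total degree $2m$, only $j=0$ contributes, and no differential hits a Hodge class. The trivial local systems give the displayed sum. If $m<n$, the others contribute nothing, again by Lemma \ref{low}(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniqueprop}]
Let $U_c\subset\A_g^+$ and $U'_c\subset\A_{g-1}^+$ be the unions of the strata of codimension at most $c$. We show by induction that $X$ vanishes on $U_c$ for $c\le g-1$. This suffices, as the complement of $U_{g-1}$ has codimension at least $g$.

Suppose that $X$ vanishes on $U_{c-1}$. On $U_c$, it is the pushforward of Hodge classes $Y_\sigma\in H^{2m}(\beta_\sigma)$, where $\dim\sigma=c$ and $m=g-1-c$. The abelian part of $\beta_\sigma$ has dimension $n=g-h>m$.

A stratum of codimension $c'$ in $\A_{g-1}^+$ has abelian part of dimension at least $g-1-c'$. So Lemma \ref{strata} gives $\Hdg_{g-1}H^{2g-3}(U'_{c-1})=0$. Consequently, the Gysin map from $U'_c\setminus U'_{c-1}$ to $H^{2g-2}(U'_c)$ is injective on Hodge classes. Since $X$ vanishes on $\A_{g-1}^+\times\{E\}$, each $Y_\sigma$ restricts to zero on the corresponding stratum of $\A_{g-1}^+$.

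By Lemma \ref{strata}, in genus $n$ and $n-1$, the class $Y_\sigma$ is a polynomial in the $\ell_e$ whose coefficients are Hodge classes on $\A_n$ vanishing on $\A_{n-1}$. By Lemma \ref{low}(d), $Y_\sigma=0$ unless $m=n-1$. In that case $\sigma$ is standard, and $Y_\sigma$ is pulled back from a class $Y$ on $\A_{g-c}$.

The restriction of $X$ to $\A_{g-c}\times(\A_1^+)^c$ is then $Y\otimes(p/2)^{\otimes c}$. This restriction factors through $t^*$, so $Y=0$.
\end{proof}

\section{The class of $\pi_{g/1,d}$}\label{class}

It remains to compare $Z_{g,d}$ with the space of covers. Let $\cZ=\Mb_g\times_{\A_g^+}Z_{g,d}$. Then $\Tor^*F_{g,d}$ is the pushforward of a class of dimension $2g-2$ on $\cZ$. Over $\mathcal{M}_g$, the stack $\cZ$ is the Hurwitz space of degree $d$ covers of genus 1 curves \cite{GL}. It is smooth of dimension $2g-2$, and its general points are simply branched.

At a point of $\cZ$, the line $\bE_E$ gives a non-zero differential $\omega$ on the curve $C$. Let $C_i$ be the maximal connected subcurves on which $\omega$ vanishes. Say that $C_i$ has genus $h_i$ and meets its complement in $n_i$ points. Let $\delta$ be the number of nodes off the $C_i$ at which $\omega$ has no pole. Put $\epsilon=0$ in type 1. In type 2, let $\epsilon$ be the number of connected components of the complement of the poles.

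\begin{lem}\label{dimension}
We have $\sum(h_i+n_i-1)\le g-1$. The locus in $\cZ$ with given invariants has dimension at most $2g-2+\sum(h_i-n_i)-\delta-\epsilon$.
\end{lem}

\begin{proof}
In type 1, \eqref{branch} says that $\omega=f^*dz$ for a map $f:C\to E$. In type 2, the relation $k=Qa$ shows that the periods of $\omega$ on cycles avoiding the poles are integers. So $2\pi i\,\omega=d\log f$ for a map $f$ from the complement of the poles to $\mathbb{G}_m$.

On the normalizations of the non-contracted components, $\omega$ has
\[
2g-2-\sum(2h_i-2+2n_i)-2\delta
\]
zeros, which proves the inequality. Given $E$, the images of these zeros under $f$ determine those components up to finitely many choices. Each $C_i$ adds at most $3h_i-3+n_i$ moduli, and one more for its image. Each of the $\delta$ nodes adds one for its image. In type 1, the modulus of $E$ cancels against translations. In type 2, we may rescale $f$ on each of the $\epsilon$ components.
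\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\sR_g=\sF_g-G_2\sP_{g-1}$, so that $\sR_1=0$. Proposition \ref{testprop} and Lemma \ref{leibniz} give $t^*\sR_g=G_2\sR_{g-1}\otimes p$, and then
\[
t^*\sD^j\sR_{g-j}=\big(G_2\sD^j\sR_{g-j-1}+j\,\sD^{j-1}\sR_{g-j}\big)\otimes p.
\]
Define
\begin{equation}\label{defM}
\sM_g=\sum_{j=0}^{g-2}\frac{(-G_2)^j}{j!}\,\sD^j\sR_{g-j}.
\end{equation}
The sum for $t^*\sM_g$ telescopes to zero. On $\A_g$, we have $\sM_g=\sF_g$.

Take any finite linear relation satisfied by the coefficients of all modular forms of weight $2g$, and form the same combination $X$ of the coefficients of $\sM_g$. It is an algebraic class with $t^*X=0$, and it vanishes on $\A_g$ by Theorem \ref{open}. Proposition \ref{uniqueprop} gives $X=0$. Hence $\sM_g$ is modular of weight $2g$. Its constant term is that of $\sN_g$, and inverting \eqref{defM} gives \eqref{formula}.

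Over $\Mb_g^\circ$ we have $h_i<n_i$ for every $i$. By Lemma \ref{dimension}, the singular curves then form a locus of dimension less than $2g-2$ in $\cZ$. So $\Tor^*F_{g,d}$ is the class of the closure of the Hurwitz space. Ordering the branch points gives the factor $(2g-2)!$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eleven}]
For $h\le11$, cusp forms of weight $2h$ exist only for the listed values, and are then unique up to scale. By \eqref{defM}, the replacement changes $\sM_h$ by a cusp form times a combination of the classes $\sD^jF_{h',1}$ with $h'\ge2$.

There are no degree 1 covers in genus $h'\ge2$. So $\Tor^*F_{h',1}$ vanishes on irreducible curves, by Theorem \ref{main}. On that locus, $\Tor$ is transverse to $\iota_1$, and $\sD$ becomes pullback to two-pointed irreducible curves followed by gluing. Thus every $\Tor^*\sD^jF_{h',1}$ vanishes there. The remaining terms are tautological by \eqref{Dpp}.
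\end{proof}

The results leave the following open.

\begin{question}
Is there a closed formula, in every genus, for the terms of $[\pi_{g/1,d}]$ supported outside $\Mb_g^\circ$? Does \eqref{formula} hold in the Chow ring of $\A_g^+$?
\end{question}

\section{Proof of Theorem \ref{genus4}}\label{application}

\subsection{The classes $F_{3,d}$ and $F_{4,d}$}

Expanding \eqref{defP} gives
\begin{gather*}
\sP_1=2G_2s_1,\qquad\sP_2=4G_2^2s_{11}-G_4s_2,\\
\sP_3=8G_2^3s_{111}-2G_2G_4s_{21}+\tfrac14G_6s_3-\big(12G_2G_4+\tfrac14G_6\big)s_\theta.
\end{gather*}
By \eqref{Dpp}, we have $\sD1=2s_1$, $\sD s_1=4s_{11}$, $\sD s_2=2s_{21}+12s_\theta$, and $\sD s_{11}=6s_{111}$. Hence
\[
\sM_2=G_4\big(10\lambda_1-\tfrac56s_1\big),\qquad
\sM_3=G_6\big(21\lambda_2-\tfrac74\lambda_1s_1+\tfrac7{80}s_2+\tfrac7{48}s_{11}\big).
\]
The form $\sM_4$ is a multiple of $G_8$, fixed by the constant term $\lambda_3/24$ of $\sF_4$. Writing a prime for $q\,d/dq$, Ramanujan's identities are
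\[
G_2'=-2G_2^2+\tfrac56G_4,\qquad G_4'=-8G_2G_4+\tfrac7{10}G_6,\qquad G_6'=-12G_2G_6+\tfrac{10}{21}G_8.
\]
Substituting these and $G_8=120G_4^2$ into \eqref{formula} gives the stated expressions.

\subsection{The contributions of contracted components}

Let $Z^\circ_{g,d}$ be the complement of $\A_{g-1}^+\times Z_{1,d}$ in $Z_{g,d}$. It is a union of components, of class $F_{g,d}-\sigma_1F_{g,1}$. On its preimage $\cZ^\circ\subset\cZ$, the form $\omega$ is never supported on a genus 1 subcurve attached along separating nodes.

Let $g\le4$, and discard loci of dimension less than $2g-2$. By Lemma \ref{dimension}, what remains of $\cZ^\circ$ is the Hurwitz space together with the following loci.
\begin{enumerate}
\item[(i)] A cover of genus at least 2, with one or two contracted elliptic tails.
\item[(ii)] A contracted genus 2 curve meeting the rest in two points. The rest is one genus 1 curve, or two.
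\item[(iii)] A point of $Z^\circ_{2,d}$ with a contracted genus 2 tail.
\end{enumerate}
The last two occur only for $g=4$. Loci (i) and (ii) have dimension $2g-2$, and (iii) has dimension 7.

Let $t_j$ be the smoothing parameters of the nodes on a contracted curve $C_i$. Let $y_j\in C_i$ and $x_j$ be their branches. The rows of \eqref{branch} belonging to $C_i$ are indexed by a basis of differentials $\gamma$ on $C_i$. By the variational formula for periods \cite{Ya,HN}, their linear parts are constant multiples of $\sum_jt_j\,\omega(x_j)\gamma(y_j)$.

\emph{Loci (i) and (ii).} Here $h_i=n_i$, so these linear forms are independent at a general point, and the rows cut out the boundary stratum. The other rows cut out the reduced space of covers inside it. Each locus therefore has multiplicity one. Locus (i) gives the terms $\xi_{1*}(H_{g-1}\otimes1)$ and $\frac12\xi_{11*}(H_2\otimes1\otimes1)$.

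In (ii), suppose first that the rest is connected. It lies on the curve in $\Mb_{1,2}$ of pairs of distinct points in one fiber of a degree $d$ isogeny. This curve has degree $(d-1)\sigma_1$ over $\Mb_{1,1}$ and misses the zero section, so its class is $(d-1)\sigma_1\psi_1$. If the rest is disconnected, it lies on $\bigsqcup Z_{1,i}\times_{\A_1}Z_{1,d-i}$, whose closure has class $c_d(p\otimes1+1\otimes p)$. Dividing by the two orderings of the nodes gives the terms with $\eta$ and $c_d$.

\emph{Locus (iii).} We may discard subsets of codimension 2 in this locus. These include the singular points of the normal surface $Z^\circ_{2,d}$, the points where $x$ meets a node, and those where $y$ is a base point of the canonical system of the tail.

Two rows of \eqref{branch} say that a diagonal block of $\Omega$ lies on $Z^\circ_{2,d}$. They define a smooth germ of dimension 8, in which (iii) is the divisor $t=0$. The other two rows form a section of $N=\bE_{\mathrm{tail}}^\vee\otimes\bE_E^\vee$. To the next order, it is a constant multiple of
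\[
\gamma\longmapsto t\Big(\omega(x)\gamma(y)+\frac t2\,\omega'(x)\gamma'(y)+O(t^2)\Big).
\]
The scheme residual to $t=0$ is supported on the divisor $R=\{\omega(x)=0\}$ in (iii). At a general point of $R$, the zero of $\omega$ is simple and $y$ is not a Weierstrass point, so the residual scheme is reduced. Its class is $\psi_x-\lambda_E$.

The residual intersection formula \cite[\S9.2]{Fu} now gives the contribution
\[
\big(c_1(N)+\psi_x+\psi_y\big)+[R]=2\psi_x+\psi_y-c_1(\bE_{\mathrm{tail}})-3\lambda_E.
\]
It does not matter that the ambient germ is only local. The first term is the globally defined excess class, and the coefficient of $[R]$ in the Segre class depends only on the local equations.

By Proposition \ref{fixedprop} and Mumford's relation $\delta_0^2=\frac53\delta_{00}-2\delta_{01}$ \cite{Mu2},
\[
\Phi_{2,d}=(2\sigma_3-2d\sigma_1)\delta_{00}+2\sigma_3\delta_{01}.
\]
So $\lambda_E$ pushes forward from $Z^\circ_{2,d}$ to $(\Phi_{2,d}-\sigma_1\Phi_{2,1})/24=L$. This gives the term with $\xi_2$.

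Subtracting all of these contributions from $\widehat F_g$ leaves $H_g$. The resulting identities hold in the Chow ring, because the cycle class map of $\Mb_g$ is injective for $g\le4$ \cite{CL}.\qed

\end{document}
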